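\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\PP{\mathbb{P}}\def\CC{\mathbb{C}}\def\RR{\mathbb{R}}\def\QQ{\mathbb{Q}}\def\ZZ{\mathbb{Z}}
\def\cO{\mathcal{O}}\def\E{\mathcal{E}}\def\I{\mathrm{I}}\def\Gr{\mathrm{Gr}}
\def\Join{\mathrm{Join}}\def\ch{\mathrm{ch}}\def\pt{\mathrm{pt}}\def\Pic{\mathrm{Pic}}
\def\ev{\mathrm{ev}}\def\hG{\widehat{\Gamma}}\def\ep{\varepsilon}\def\la{\lambda}
\DeclareMathOperator*{\Res}{Res}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Rem}[Thm]{Remark}

\title[Mirror symmetry for joins of del Pezzo manifolds]{Integral mirror symmetry for joins of del Pezzo manifolds and their Fourier--Mukai partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

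\begin{document}
\begin{abstract}
We prove Inoue's conjecture that the Calabi--Yau $3$-folds cut out of projective joins of del Pezzo manifolds are mirror to Schoen's fiber products. For all $28$ pairs of types, we identify the variation of Hodge structure of the fiber products, with its whole integral lattice, with quantum cohomology and its Gamma-integral structure. For Inoue's three pairs of non-birational Fourier--Mukai partners, we show that both partners are mirror to one family, and that parallel transport between the two limits is induced by a derived equivalence.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
Calabi--Yau $3$-folds which are not birational can have equivalent derived categories. Mirror symmetry offers an explanation. The two manifolds should appear at two large complex structure limits of a single family, and the transport of $3$-cycles from one limit to the other should be the action of an equivalence on $K$-theory. R{\o}dland \cite{Rod} found two such limits for the Grassmannian and Pfaffian $3$-folds, whose derived equivalence was proved later \cite{BC}.

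Inoue \cite{Ino} obtained three pairs $(X_i,Y_i)$, $i=1,2,3$, of non-birational Fourier--Mukai partners of Picard number greater than one, using the categorical joins of \cite{KP}. The $3$-folds $X_1,X_2,X_3$ are linear sections of the joins of $\Gr=G(2,5)$ with $\PP^2\times\PP^2$, $\mathrm{Bl}_{\pt}\PP^3$ and $(\PP^1)^3$. Starting from Galkin's observation \cite{Gal} that joins correspond to Hadamard products, and from the description of Hadamard products by fiber products \cite{SvS}, Inoue proposed the following.

\begin{Conj}[{\cite[Conjectures 1.3 and 4.1]{Ino}}]\label{conj}
A Calabi--Yau $3$-fold which is a linear section of the join of two del Pezzo manifolds is mirror to a resolved fiber product of two rational elliptic surfaces.
\end{Conj}

The evidence in \cite{Ino} consists of the Hodge numbers in four cases, the holomorphic period in two cases, and a numerical comparison of the invariants of $Y_1$ with those at a second limit point. Prince \cite{Pri} studied these $3$-folds through the Gross--Siebert program. Knapp, Scheidegger and Schimannek \cite{KSS} interpreted them as genus one fibrations with $5$-sections, and argued physically that such fibrations come in pairs sharing a K\"ahler moduli space.

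\vspace{3mm}
We will prove the conjecture in the following form. For a Calabi--Yau $3$-fold $V$, let $K(V)$ be the even topological $K$-group modulo torsion, with its unimodular Euler form $\chi$. Let $\hG_V=\prod\Gamma(1+\delta_j)$, where the $\delta_j$ are the Chern roots of $T_V$. Put
\[
\kappa(E)=\hG_V\sum_k(2\pi i)^k\ch_k(E),\qquad
J_V(t)=e^{-t}\Big(1+\sum_{\beta\ne0}N_\beta e^{t\cdot\beta}(\beta+2\,\pt)\Big).
\]
Here $t\in H^2(V,\CC)$, the $N_\beta$ are the genus zero Gromov--Witten invariants, and curve classes are viewed in $H^4(V)$.

Consider a family of Calabi--Yau $3$-folds $W$ near a boundary point. We call it an \emph{integral mirror} of $V$ if $h^{1,1}(W)=h^{2,1}(V)$, $h^{2,1}(W)=h^{1,1}(V)$, and there are a holomorphic $3$-form $\Omega$, a submersion $t$ onto a neighborhood of the large radius limit, and an isomorphism $C:K(V)\to H_3(W,\ZZ)/\mathrm{torsion}$ such that
\begin{equation}\label{mirror}
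\int_{C(E)}\Omega=\int_V\kappa(E)J_V(t),\qquad C(E)\cdot C(F)=\pm\chi(E,F).
\end{equation}
This identifies the polarized integral variation of Hodge structure of $W$ with the quantum cohomology of $V$, endowed with the integral structure of \cite{Hos,Iri1,KKP}. In particular the family is complete, and its periods determine all the $N_\beta$.

\begin{Thm}\label{thmA}
Let $M$ and $M'$ be any del Pezzo manifolds of dimension at least three with very ample polarizations. Let $X$ be a general three-dimensional linear section of $\Join(M,M')$. Then an explicit family of resolved fiber products of rational elliptic surfaces with sections is an integral mirror of $X$.
\end{Thm}

\begin{Thm}\label{thmB}
For $i=1,2,3$, the mirror family of $X_i$ is, at another boundary point, an integral mirror of $Y_i$. Parallel transport along the paths described in Section \ref{sec6} gives an isomorphism $K(X_i)\to K(Y_i)$ which is induced by an equivalence $D^b(X_i)\cong D^b(Y_i)$.
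\end{Thm}

Thus the explanation above is correct for Inoue's pairs. These theorems concern genus zero invariants and $K$-theory; we do not prove homological mirror symmetry.

\vspace{3mm}
Iritani \cite{Iri2} proved the period formula in \eqref{mirror} for toric complete intersections, for classes $E$ coming from the ambient space. A join with $\Gr$ is not toric, and we also need the classes which are not ambient. The proof has two parts. First, the Mellin transform of the period of a real $3$-sphere in $W$ is a product of two surface integrals. Each has double poles, and four Laurent coefficients at each pole give the Gamma class and the $I$-function of one factor of the join. The idea of reading Gamma classes from Mellin transforms is found in \cite{GZ,BV,Iri2}. Second, we construct enough further $3$-cycles from $2$-chains in the two surfaces for unimodularity to determine the lattice. The comparison of monodromy with derived equivalences follows the point of view of Kontsevich and Horja \cite{Hor}.

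\vspace{3mm}
Section \ref{sec2} computes the invariants and $I$-functions of $X$ and $Y_i$. Section \ref{sec3} constructs the fiber products, and Section \ref{sec4} computes the period of the real sphere. Section \ref{sec5} determines the integral structure. Section \ref{sec6} treats parallel transport.

\section{Calabi--Yau $3$-folds from joins and their $I$-functions}\label{sec2}
\subsection{Del Pezzo manifolds}
Let $(M,H)$ have dimension $r+1\ge3$, with $-K_M=rH$ and $H$ very ample. By the classification \cite{Fuj}, $M$ is a linear section of a manifold in the following table. A linear section of the join of such a section is also a linear section of the larger join. Since our statements are invariant under deformation of $X$, we may assume that $M$ is in the table.
\begin{center}
\begin{tabular}{c|ccccccc}
\hline
type&$3$&$4$&$5$&$6$&$6'$&$7$&$8$\\
$M$&cubic&two quadrics&$\Gr$&$\PP^2\times\PP^2$&$(\PP^1)^3$&$\mathrm{Bl}_{\pt}\PP^3$&$\PP^3$\\
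\hline
$n$&$3$&$4$&$5$&$6$&$6$&$7$&$8$\\
$\rho$&$1$&$1$&$1$&$2$&$3$&$2$&$1$\\
$\mu$&$12$&$8$&$5$&$3$&$2$&$2$&$2$\\
\hline
\end{tabular}
\end{center}
Here $n=H^{r+1}$, $\rho$ is the Picard number, and $\mu=-\int_M(\ch_3(T_M)-rH^3/6)H^{r-2}$. Primed symbols will refer to $M'$.

Let $p_1,\dots,p_\rho$ be the generators of the nef cone. In type $7$, $p_1$ comes from $\PP^3$ and $p_2$ from $\PP^2$. Then $H=\sum p_j$, except that $H=2p_1$ in type $8$. For $a\in(\CC^*)^\rho$ we write $a^{\beta-p}=\prod a_j^{p_j\cdot\beta-p_j}$. We write $\la^Ha$ for the rescaling of $a$ which multiplies $a^{\beta-p}$ by $\la^{H\cdot\beta-H}$.

For $\alpha=\sum\alpha_j$ with $\alpha_j\in H^{2j}(M)$, put
\begin{equation}\label{bracket}
\langle\alpha\rangle=\ep^r\int_M\frac{\alpha}{\ep-H}=\sum_j\ep^{j-2}\int_M\alpha_jH^{r+1-j}.
\end{equation}
Since $r\geq2$, we have $\langle\varphi(H)\alpha\rangle\equiv\varphi(\ep)\langle\alpha\rangle \bmod \ep^2$ for every power series $\varphi$.

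\subsection{Linear sections of joins}
The $3$-fold $X$ has codimension $r+r'$ in the join, so it misses $M$ and $M'$. It therefore lies in the smooth part $J^\circ$ of the join, which is a $\CC^*$-bundle over $M\times M'$ on which $H=H'$.

\begin{Prop}\label{propX}
The variety $X$ is a Calabi--Yau $3$-fold, and
\begin{gather*}
H_2(X,\ZZ)=\{(\beta,\beta')\mid H\cdot\beta=H'\cdot\beta'\},\\
h^{1,1}(X)=\rho+\rho'-1,\qquad h^{2,1}(X)=h^{1,1}(X)+n\mu'+n'\mu .
\end{gather*}
The classes $p_j,p_j'$ generate $H^2(X,\ZZ)$ modulo torsion. For $\alpha\in H^*(M)$ and $\alpha'\in H^*(M')$ of even degrees,
\begin{equation}\label{product}
\int_X\alpha\alpha'=\Res_{\ep=0}\langle\alpha\rangle\langle\alpha'\rangle .
\end{equation}
\end{Prop}
\begin{proof}
In $K$-theory,
\begin{equation}\label{tangent}
T_X=\big(T_M-\cO(H)^{\oplus r}\big)+\big(T_{M'}-\cO(H')^{\oplus r'}\big)+\cO,
\end{equation}
and in the same way $K_X$ is trivial. By the Lefschetz theorem for quasi-projective manifolds \cite[II.1.2]{GM}, $X\subset J^\circ$ induces isomorphisms on $H_1$ and $H_2$. The Gysin sequence gives the assertions on $H_2$ and $H^2$, and $b_1(X)=h^{2,0}(X)=0$.

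On the resolved join $\PP=\PP_{M\times M'}(\cO(-H)\oplus\cO(-H'))$, the $3$-fold $X$ is cut out by $r+r'$ divisors in the tautological class $L$. Its class in $M\times M'$ is therefore $\sum_{k+k'=r+r'-1}H^kH'^{k'}$, which gives \eqref{product}. Finally, \eqref{product} and \eqref{tangent} give $e(X)=2\int_X\ch_3(T_X)=-2(n\mu'+n'\mu)$.
\end{proof}

Let $J_M=\sum_\beta a^{\beta-p}J_\beta$ be Givental's small $J$-function of $M$ at $\hbar=-1$. Define
\[
A_d(a)=\prod_{k=1}^d(H-k)^r\sum_{H\cdot\beta=d}a^{\beta-p}J_\beta,\qquad
\Gamma^\circ=\frac{\hG_M}{\Gamma(1+H)^r}.
\]
By \eqref{tangent}, $\hG_X=\Gamma^\circ\,\Gamma'^\circ$. Put $I_X=\sum_{d\ge0}A_d(a)A'_d(a')$. The formulas for $A_d$ in Section \ref{sec4} show that this series converges for small $a,a'$. The next statement is due to Galkin \cite{Gal}; see also \cite[Appendix B]{Ino}.

\begin{Prop}\label{propI}
We have $I_X=I_0\,J_X(t)$, where $I_0$ is holomorphic with $I_0(0)=1$, and $t-\sum p_j\log a_j-\sum p_j'\log a_j'$ is holomorphic and vanishes at the origin.
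\end{Prop}
\begin{proof}
By Brown's theorem \cite{Bro}, the $J$-function of $\PP$ at $\hbar=-1$ is
\[
\sum_{\beta,\beta',e}a^{\beta-p}a'^{\beta'-p'}y^{e-L}J_\beta J'_{\beta'}
\frac{\Gamma(L-H-e+d)}{\Gamma(L-H)}\,\frac{\Gamma(L-H'-e+d')}{\Gamma(L-H')},
\]
where $d=H\cdot\beta$ and $d'=H'\cdot\beta'$. There is no mirror map, since $r,r'\ge2$ makes every nontrivial term $O(\hbar^{-2})$. Multiply each term by $\prod_{k=1}^e(L-k)^{r+r'}$ and restrict to $X$. By the quantum Lefschetz theorem \cite{CG,KKPa}, we obtain a point of Givental's cone of $X$.

On $X$ we have $L=H=H'$, so only terms with $e\geq d,d'$ survive. Discarding the monomials with $e>d$ or $e>d'$ is then a ring homomorphism. It is the identity on the Novikov ring of $X$, so it preserves the cone. What remains is $I_X$, with $y$ absorbed in $a$. The assertion follows by homogeneity.
\end{proof}

\subsection{The Fourier--Mukai partners}
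Inoue's $X_1,X_2,X_3$ have $M'=\Gr$ and $M=\PP_S(\E)$ of type $6,7,6'$, with $\E^\vee=\bigoplus_{j=1}^r\cO(L_j)$ as follows.
\begin{center}
\begin{tabular}{c|lll}
\hline
$i$&$S$&$L_1,\dots,L_r$&$G_1,\dots,G_r$\\
\hline
$1$&$\PP^2$&$1,\ 1,\ 1$&$x,\quad y,\quad b/(xy)$\\
$2$&$\PP^2$&$2,\ 1$&$x+y,\quad b/(xy)$\\
$3$&$\PP^1\times\PP^1$&$(1,1),\ (1,1)$&$x+y,\quad b_1/x+b_2/y$\\
\hline
\end{tabular}
\end{center}
The last column will be used in Section \ref{sec3}. We write $p_j$, $j\geq2$, also for the generators of the nef cone of $S$. The partner $Y_i$ is the orthogonal linear section of the resolved join of the dual Grassmannian and $\PP_S(\E^\perp)$. It has the same Hodge numbers as $X_i$ and is not birational to $X_i$ \cite[Proposition 3.4, Theorem 3.6]{Ino}.

\begin{Lem}\label{lemY}
The $3$-fold $Y_i$ is a general complete intersection in $\Gr\times S$ of $5-r$ divisors of class $H$ and of divisors of classes $H+L_1,\dots,H+L_r$, where $H$ is the Pl\"ucker class. There is an $S$-linear equivalence $\Phi:D^b(X_i)\to D^b(Y_i)$.
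\end{Lem}
\begin{proof}
Inoue's construction uses a general subspace of dimension $r+5$ in $(\wedge^2\CC^5)^\vee\oplus H^0(\E^\vee)$. It is the graph of a general map $\varphi:U\to H^0(\E^\vee)$ on a subspace $U\subset(\wedge^2\CC^5)^\vee$, and $\varphi$ is injective. Hence $Y_i$ consists of the pairs $([u],s)$ with $[u]\in\Gr\cap\PP(U)$ and $\varphi(u)(s)=0$. This proves the first assertion.

The kernels $U_s$ of $u\mapsto\varphi(u)(s)$ form a bundle of rank five on $S$. The fiber of $Y_i$ over $s$ is the section of a Grassmannian by $U_s$, and the fiber of $X_i$ is the section of the dual Grassmannian by $U_s^\perp$. The homological projective duality for $\Gr$ \cite[Section 6.1]{Kuz}, applied over the base $S$ \cite{Per}, gives $\Phi$. See also \cite{Mor}.
\end{proof}

By the Lefschetz theorem, $H^2(Y_i,\ZZ)=\ZZ H\oplus\Pic S$. By the quantum Lefschetz theorem, the conclusion of Proposition \ref{propI} holds for
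\[
I_{Y_i}=\sum_{d,\beta}\la^{d-H}b^{\beta-p}J^{\Gr}_dJ^S_\beta\prod_{k=1}^d(H-k)^{5-r}\prod_{j=1}^r\prod_{k=1}^{d+L_j\cdot\beta}(H+L_j-k).
\]
For $D,D'\in\Pic S$, the intersection numbers on $Y_i$ are
\[
HDD'=5DD',\qquad H^2D=-5K_SD,\qquad H^3=5\sum_{j<k}L_jL_k.
\]
Since $\sum_{j<k}L_jL_k<K_S^2$, multiplication by $H$ is injective on $H^2(Y_i,\CC)$. The same holds on $X$ by the hard Lefschetz theorem.

\section{Fiber products of rational elliptic surfaces}\label{sec3}
\subsection{The surfaces}
To each type we attach a Laurent polynomial $g_a(x,y)$.
\begin{center}
\begin{tabular}{c|lcc}
\hline
type&$g_a$&$F$&$k$\\
\hline
$3$&$a(1+x+y)^3/(xy)$&$\mathrm{IV}^*$&$7$\\
$4$&$a(1+x)^2(1+y)^2/(xy)$&$\I_1^*$&$6$\\
$5$&$a(1+x)(1+y)(1+x+y)/(xy)$&$\I_5$&$5$\\
$6$&$(1+x)(1+y)(a_1+a_2/(xy))$&$\I_3$&$3$\\
$6'$&$(1+x+y)(a_1+a_2/x+a_3/y)$&$\I_2$&$2$\\
$7$&$(1+x+y)(a_1+a_2/(xy))$&$\I_2$&$2$\\
$8$&$(x+y)(1+a/(xy))$&$\I_2$&$2$\\
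\hline
\end{tabular}
\end{center}
We have $g_{\la^Ha}=\la g_a$, in type $8$ after rescaling $x$ and $y$ by $\la$.

The Newton polygon of $g_a$ is reflexive with $12-n$ boundary lattice points. Take the minimal resolution of its toric surface and blow up the $12-n$ base points of the pencil $g_a$. The result is a relatively minimal rational elliptic surface $g_a:T_a\to\PP^1$, and the last exceptional curves are sections. The fiber over $\infty$ is the toric boundary, of type $\I_n$. The form $\omega_0=d\log x\wedge d\log y$ has a simple pole along it and no other zeros or poles.

The fiber $F$ over $0$ is read from the factorization of $g_a$. For general $a$ it has the type shown, with $k$ components. In every case
\begin{equation}\label{tablefacts}
\mu=\text{the sum of the multiplicities of the components of }F,\qquad 10-n-k=\rho-1 .
\end{equation}

\subsection{Schoen's Calabi--Yau $3$-folds}
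Let $\overline W\subset T_a\times T'_{a'}$ be the fiber product $\{g_ag'_{a'}=1\}$. It has two special fibers, $\I_n\times F'$ and $F\times\I_{n'}$. We restrict $(a,a')$ to the dense Zariski open set where $F$ and $F'$ have the types above and no other singular fibers of the two surfaces are paired. The following proposition extends computations of \cite{Scho,Ino} to additive fibers.

\begin{Prop}\label{propW}
The $3$-folds $\overline W$ have projective crepant resolutions $W$ which form a smooth family. They are Calabi--Yau $3$-folds with $h^{1,1}(W)=h^{2,1}(X)$ and $h^{2,1}(W)=h^{1,1}(X)$.
\end{Prop}
\begin{proof}
The singular points lie over pairs consisting of a node of $\I_n$ and a point of $F'$, or the same with the factors exchanged. There $\overline W$ is given by $u_1u_2=v_1^lv_2^m$, where $l\geq1$ and $m\geq0$ are multiplicities in $F'$. This is the Gorenstein toric singularity of a trapezoid of height one with parallel sides $l$ and $m$. Star subdivision at all lattice points of these polygons, in a fixed order, gives unimodular triangulations. It defines a projective crepant toroidal resolution \cite{KKMS}, simultaneously for all parameters. Since $\overline W$ is an anticanonical divisor with rational singularities in a rational $4$-fold, $K_W$ is trivial and $h^1(\cO_W)=h^2(\cO_W)=0$.

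The fiber of $W$ over $\I_n\times F'$ has $n\mu'$ components, since a component of $F'$ of multiplicity $l$ gives $n(l-1)$ exceptional divisors. The preimage of the point $u_1=u_2=v_1=v_2=0$ has Euler number $l+m$, and the smooth part of $\I_n$ has Euler number zero. Hence this fiber has Euler number $2n\mu'$. Every non-special fiber has a smooth elliptic factor, so $e(W)=2(n\mu'+n'\mu)$.

Both surfaces have singular fibers over $\CC^*$, at different points. Their generic fibers are therefore not isogenous, and the generic fiber of $W$ has Picard number two plus the two Mordell--Weil ranks. On $T_a$, the Mordell--Weil rank plus the number of extra components of the fibers over $\CC^*$ is $10-n-k$. The Shioda--Tate formula and \eqref{tablefacts} give
\[
h^{1,1}(W)=3+(\rho-1)+(\rho'-1)+(n\mu'-1)+(n'\mu-1).
\]
Now compare with Proposition \ref{propX}.
\end{proof}

\begin{Rem}
The surfaces used in \cite[Conjecture 4.1]{Ino} occur in these families. They are type $5$, types $6$ and $6'$ with all $a_j$ equal, and type $7$ with $a_2/a_1=27/4$.
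\end{Rem}

\subsection{The two limits}\label{limits}
Let $g_5$ be the polynomial of type $5$ with $a=1$. Its surface has singular fibers $\I_5,\I_5,\I_1,\I_1$ and is the modular surface of $\Gamma_1(5)$ \cite{Beau}. Direct substitution shows that the birational map
\[
(x,y)\mapsto\Big(\frac{-x}{1+x},\ \frac{-(1+x+y)}{(1+x)(1+y)}\Big)
\]
takes $g_5$ to $-1/g_5$. It extends to an automorphism of the elliptic surface.

For $X_i$ take $a'=1$ and put $G_b=\prod_j(1-G_j)$, with $G_j$ as in Section \ref{sec2}. Then $g_a(-x,-y)=a_1G_b(x,y)$, where $b=-a_2/a_1$ for $i=1,2$ and $(b_1,b_2)=(a_2/a_1,a_3/a_1)$ for $i=3$. Applying the automorphism, we can write the same $3$-fold $\overline W$ as
\[
G_b=\la\,g_5,\qquad \la=-1/a_1 .
\]
The limit for $X$ is $(a,a')\to0$, and the limit for $Y_i$ is $(\la,b)\to0$.

Both limits have the same shape. The $3$-fold is $\{hh'=\la\}\subset T\times T'$, and each surface carries a function $h$, a $2$-form $\omega$ and a real cell $P$:
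\[
(h,\omega,P)=\big(1/g_a,\ \omega_0,\ \RR_{>0}^2\big)\quad\text{or}\quad
\big(G_b,\ \omega_0/G_b,\ \{x,y>0,\ G_j<1\text{ for all }j\}\big).
\]
For $X$ both factors are of the first kind, and the equation $hh'=\la$ corresponds to the parameters $(\la^Ha,a')$. For $Y_i$, the first factor is of the second kind and $h'=1/g_5$. The cell $P$ is considered for positive $a$ and small positive $b$.

In each case the fiber $\Delta=\{h=0\}$ is a cycle of rational curves, and it is the polar divisor of $\omega$. The closure of $P$ is a polygon with sides on the components of $\Delta$. We use the holomorphic $3$-form and, for positive parameters, the $3$-cycle
\[
\Omega=\frac{\omega\wedge\omega'}{d\log(hh')},\qquad
\Sigma=\{hh'=\la\}\cap(P\times P').
\]
The function $-\log(hh')$ is proper and convex in logarithmic coordinates on $P\times P'$. Hence $\Sigma$ is a $3$-sphere for small $\la>0$, and it is empty for large $\la$. We orient it so that its period is positive.

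\section{Period integrals}\label{sec4}
Put $Z(s)=\int_Ph^s\omega$ for $\operatorname{Re}s>0$. By the definition of $\Omega$,
\[
\int_0^\infty\la^s\Big(\int_\Sigma\Omega\Big)\frac{d\la}{\la}=Z(s)Z'(s).
\]
A period satisfies a differential equation with regular singularities. Near $\la=0$ it therefore has a convergent expansion in powers of $\la$ and $\log\la$, and this expansion is recorded by the poles of its Mellin transform. So, for small $\la$,
\begin{equation}\label{residues}
\int_\Sigma\Omega=\sum\Res_s\ \la^{-s}Z(s)Z'(s).
\end{equation}

We will use Iritani's theorem \cite[Section 4]{Iri1}. If $N$ is a toric Fano manifold of index at least two with Givental potential $f_a$, then for positive $a$
\begin{equation}\label{iritani}
\int_{\RR_{>0}^{\dim N}}e^{-f_a}\,d\log x=\int_N\hG_N\sum_\beta a^{\beta-p}J_\beta .
\end{equation}
Here $J_\beta=\prod_D\Gamma(D-D\cdot\beta)/\Gamma(D)$, the product being over the toric divisors \cite{Giv}.

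\subsection{One del Pezzo manifold}
\begin{Prop}\label{propZ}
The function $Z(s)=\int_{\RR^2_{>0}}g_a^{-s}\omega_0$ is meromorphic, with poles only at nonpositive integers. For $d\ge0$,
\[
Z(\ep-d)\equiv\langle\Gamma^\circ A_d(a)\rangle\mod\ep^2 .
\]
\end{Prop}
\begin{proof}
\emph{Types $3$ and $4$.} Here $Z(s)=a^{-s}\Gamma(s)^l/\prod\Gamma(l_js)$, where $(l_j)=(3)$ or $(2,2)$ are the degrees of the equations and $l=\sum l_j$. Givental's formula for complete intersections \cite{Giv} gives
\[
\Gamma^\circ A_d=a^{d-H}\frac{(H\,\Gamma(H-d))^l}{\prod l_jH\,\Gamma(l_j(H-d))}.
\]
The assertion follows from $\langle1\rangle=\ep^{-2}\prod l_j$.

\emph{Types $6,6',7,8$.} In the table of Section \ref{sec3}, $g_a$ is written as a product of $r$ factors $f_1,\dots,f_r$. On the torus $t_1\cdots t_r=\la$, the function $\sum t_jf_j(x,y)$ is the Givental potential of $M$ with parameter $\la^Ha$, as one sees from the relations among its monomials. Integrating over the $t_j$ shows that the Mellin transform in $\la$ of the left side of \eqref{iritani} is $\Gamma(s)^rZ(s)$. Hence the poles lie at nonpositive integers, and at $s=\ep-d$
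\[
\Gamma(s)^rZ(s)=\int_M\frac{\hG_M}{\ep-H}\sum_{H\cdot\beta=d}a^{\beta-p}J_\beta+O(1).
\]
Multiply by $\Gamma(\ep-d)^{-r}=\ep^r\Gamma(1+\ep)^{-r}\prod_{k=1}^d(\ep-k)^r$ and use \eqref{bracket} and $r\geq2$.

\emph{Type $5$.} We may take $a=1$. Let $Q(u)=11u^2+11u+3$. The quantum differential operator of $\Gr$ is $\theta^7(\theta-1)^3-q\theta^3Q(\theta)-q^2$, where $\theta=q\,d/dq$ \cite[Section 4.3]{BCFKvS}. It gives
\[
H^3\big((d-H)^2A_d-Q(d-1-H)A_{d-1}-(d-1-H)^2A_{d-2}\big)=0\qquad(d\ge1),
\]
with $A_{-1}=0$. Modulo $\ep^2$, the bracket $\langle\alpha\rangle$ depends only on $H^3\alpha$. Thus $z_d=\langle\Gamma^\circ A_d\rangle$ satisfies
\begin{equation}\label{apery}
(d-\ep)^2z_d\equiv Q(d-1-\ep)z_{d-1}+(d-1-\ep)^2z_{d-2}\mod\ep^2,\qquad z_{-1}=0.
\end{equation}
On the other hand, putting $u=x/(1+x)$ and $v=y/(1+y)$ gives
\[
Z(s)=\int_0^1\!\!\int_0^1\big(u(1-u)v(1-v)\big)^{s-1}(1-uv)^{-s}\,du\,dv .
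\]
At positive integers these are Beukers' integrals for $\zeta(2)$, which satisfy Ap\'ery's recurrence \cite{Beu}:
\[
s^2Z(s)=Q(s)Z(s+1)+(s+1)^2Z(s+2).
\]
As $Z$ is bounded for $\operatorname{Re}s\ge1$, Carlson's theorem extends the recurrence to all $s$. This gives the meromorphic continuation. Since $Q(-1-u)=Q(u)$, the functions $Z(\ep-d)$ also satisfy \eqref{apery}; for $d=1$ the extra term is $\ep^2Z(1+\ep)=O(\ep^2)$. So it suffices to treat $d=0$.

Let $c$ be the second Chern class of the tautological bundle, so that $H^6=5$ and $cH^4=2$. For $T_{\Gr}-\cO(H)^{\oplus5}$ we have $2\ch_2=-2H^2-2c$ and $6\ch_3=-15cH$. Therefore
\begin{equation}\label{z0}
z_0\equiv5\ep^{-2}-7\zeta(2)+10\zeta(3)\ep\mod\ep^2 .
\end{equation}
For $0<\ep<1$, expanding $(1-uv)^{-\ep}$ gives
\[
Z(\ep)=B(\ep,\ep)^2\Big(1+\frac14\sum_{k\ge1}w_kR_k\Big),
\]
where $B$ is the beta function and
\[
w_k=\frac\ep k\prod_{j<k}\Big(1-\frac\ep j\Big),\qquad
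R_k=\prod_{j<k}\frac{(1+\ep/j)^3}{(1+2\ep/j)^2(1-\ep/j)}.
\]
The sum of the $w_k$ telescopes to $1$. The $j$-th factor of $R_k$ is $1+3\ep^2/j^2-4\ep^3/j^3+O(\ep^4/j^4)$. Hence $R_\infty=1+3\zeta(2)\ep^2-4\zeta(3)\ep^3+O(\ep^4)$, and by Euler's sum
\[
\sum_kw_k(R_\infty-R_k)=3\ep^3\sum_{k\le j}\frac1{kj^2}+O(\ep^4)=6\zeta(3)\ep^3+O(\ep^4).
\]
Also $B(\ep,\ep)=2\ep^{-1}(1-\zeta(2)\ep^2+2\zeta(3)\ep^3+O(\ep^4))$. Multiplying out gives the right side of \eqref{z0}.
\end{proof}

\subsection{The period of the real sphere}
\begin{Prop}\label{propS}
At the limit for $V=X$ or $V=Y_i$, we have $\int_\Sigma\Omega=\int_V\hG_VI_V$.
\end{Prop}
\begin{proof}
Both sides are analytic, so we may take $\la$ small compared with the other parameters. Let $V=X$. The functions $Z$ and $Z'$ have at most double poles, so each residue in \eqref{residues} depends only on their expansions modulo $\ep^2$. By Proposition \ref{propZ} and \eqref{product}, the residue at $s=-d$ is $\int_X\la^{d-H}\,\Gamma^\circ\Gamma'^\circ A_dA_d'$. Summing over $d$ proves the assertion.

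Let $V=Y_i$. We claim that for small $b$
\begin{equation}\label{ZG}
Z(s)=\int_PG_b^{s-1}\omega_0=\sum_\beta\int_S\hG_S\,b^{\beta-p}J_\beta^S\prod_{j=1}^r\frac{\Gamma(s)}{\Gamma(s+L_j-L_j\cdot\beta)} .
\end{equation}
The series converges locally uniformly in $s$ away from the nonpositive integers, so we may assume $s>0$. Write $L_j=l_jA$, where $A$ is $\cO(1)$ or $\cO(1,1)$, and replace $b$ by $\nu b$. Multiplying the monomials of each $G_j$ by $u_j$ multiplies $\nu$ by $\prod u_j^{l_j}$. So the image of the measure $\nu^\sigma d\log\nu\;\omega_0$ under $(G_1,\dots,G_r)$ is a multiple of $\prod u_j^{l_j\sigma}d\log u_j$.

Integrate $\prod(1-u_j)_+^{s-1}$ and $e^{-\sum u_j}$ against this measure. We find that the Mellin transform of $Z(s)$ in $\nu$ is $\prod\Gamma(s)/\Gamma(s+l_j\sigma)$ times that of $\int e^{-\sum G_j}\omega_0$. The function $\sum G_j$ is the Givental potential of $S$. The Euler integral $Z(s)$ also satisfies a regular singular equation in $\nu$. Hence \eqref{iritani} and the residue argument used for \eqref{residues} give \eqref{ZG}.

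At $s=\ep-d$, the $j$-th factor in \eqref{ZG} equals
\[
\frac{\ep+L_j}{\ep}\cdot\frac{\Gamma(1+\ep)}{\Gamma(1+\ep+L_j)}\cdot\frac{\prod_{k=1}^{d+L_j\cdot\beta}(\ep+L_j-k)}{\prod_{k=1}^d(\ep-k)} .
\]
Since $\dim S=2$, the function $Z$ has at most double poles. We may therefore replace $Z'(\ep-d)$ by $\ep^5\int_{\Gr}\Gamma'^\circ A'_d/(\ep-H)$ in \eqref{residues}. Taking the residue substitutes $H$ for $\ep$. It produces the class $H^{5-r}\prod(H+L_j)$ of $Y_i$, multiplied by the part of $\hG_{Y_i}I_{Y_i}$ of degree $d$.
\end{proof}

\section{Integral structures}\label{sec5}
Let $V$ be $X$ or $Y_i$, and let $z$ be $(a,a')$ or $(\la,b)$ accordingly. We have $I_V=z^{-p}(1+O(z))$, where the exponents generate $H^2(V,\ZZ)$ modulo torsion. We work where $z$ is small and $W$ is defined, and we fix a branch of $\log z$.

\subsection{The complex variation of Hodge structure}
\begin{Lem}\label{lemC}
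There is an isomorphism $\alpha\mapsto C_\alpha$ from $H^{\ev}(V,\CC)$ to $H_3(W,\CC)$ such that $\int_{C_\alpha}\Omega=\int_V\alpha I_V$. The class $C_{\kappa(E)}$ is integral when $E$ is a line bundle. The intersection form is a constant multiple of the Euler form.
\end{Lem}
\begin{proof}
The monodromy around a coordinate hyperplane multiplies $I_V$ by $e^{-2\pi ip_j}$. By Proposition \ref{propS}, transporting $\Sigma$ produces for every line bundle $E$ an integral cycle with period $\int_V\kappa(E)I_V$. These classes $\kappa(E)$ span $H^{\ev}(V,\CC)$, and the components of $I_V$ are linearly independent. By Proposition \ref{propW}, $\dim H^{\ev}(V,\CC)=b_3(W)$. Hence the period map is injective on $H_3(W,\CC)$, and the first two assertions follow.

Dually, $H^3(W,\CC)$ is identified with $H^{\ev}(V,\CC)$ so that $\Omega$ corresponds to $I_V$. The logarithmic derivatives of $I_V$ of order at most $k$ lie in the Hodge subspace $F^{3-k}$. After multiplication by $z^p$, their span tends to $H^{\le2k}(V)$ as $z\to0$. By comparing dimensions, they span $F^{3-k}$.

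Let $\alpha^\vee$ be obtained from $\alpha$ by the sign $(-1)^j$ on $H^{2j}$. The polarization is invariant under monodromy, and $H^2$ generates $H^{\ev}$. So the polarization has the form $\ell(\alpha^\vee\alpha')$ for a linear function $\ell$. In the limit $z\to0$, the orthogonality of $F^3$ and $F^1$ shows that $\ell$ vanishes on $H^{\le4}$. Thus $\ell$ is a multiple of $\int_V$. Finally, $\int_V\kappa(E)^\vee\kappa(F)=(2\pi i)^3\chi(E,F)$ by the Riemann--Roch theorem.
\end{proof}

\subsection{Chains in the elliptic surfaces}
Let $(T,h,\omega,P)$ be one of the surfaces of Section \ref{limits}. Choose a component of $\Delta$, with a coordinate $w$ such that the nodes are $0,\infty$ and the side of $P$ is $w\ge0$. Extend $w$ to a real rational function on $T$. Then $(h,w)$ are coordinates near the circle $|w|=1$, and for small $h$ we put $\delta(h)=\{|w|=1\}$.

The residue of $\omega$ along this component is $\tau\,d\log w$. For the first kind of surface, $\tau=\pm1$. For the second kind, $\tau$ tends to $\pm1$ as $b\to0$, as one computes at a node of $\Delta$.

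\begin{Lem}\label{lemchains}
\textup{(1)} The group $H_1(T\setminus\Delta,\ZZ)$ is zero, except in type $8$, where it is killed by $2$.

\textup{(2)} Let $z_0$ be one of the ratios $a_j/a_1$, $j\geq 2$, for a surface of the first kind, or one of the $b_j$ for a surface of the second kind. There is a $2$-cycle $B\subset T\setminus\Delta$ with $\operatorname{Im}\int_B\omega=2\pi\log|z_0|+O(1)$. For the second kind, this is as $b\to0$ along a ray $b_j=\nu^{l_j}$.
\end{Lem}
\begin{proof}
These are instances of the description of the periods of Looijenga pairs \cite{GHK}. Consider the first kind. The open surface $T\setminus\Delta$ contains $(\CC^*)^2$. For each edge $e$ of the Newton polygon, an exceptional curve kills the loop given by the primitive normal vector $n_e$. These vectors generate $\ZZ^2$, or a sublattice of index two in type $8$. This proves (1).

In types $6,6',7$, each edge $e$ carries one base point. It is the limit of a coset $\{m_e=c_e\}$, where $m_e$ is the primitive monomial orthogonal to $n_e$, chosen consistently with the orientation. The unit circle of this coset bounds a holomorphic disc in $T\setminus\Delta$. A relation $\sum k_en_e=0$ thus gives a $2$-cycle $B$, formed by these discs and a chain in $(\CC^*)^2$. Since
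\[
\operatorname{Im}\omega_0=d\big(\log|x|\,d\arg y-\log|y|\,d\arg x\big),
\]
Stokes' theorem gives $\operatorname{Im}\int_B\omega_0=\pm2\pi\sum k_e\log|c_e|$. The edges with inner normals $(1,0)$ and $(0,1)$ have $c_e=-1$. For each $j\geq 2$, another edge has $c_e=-(a_j/a_1)^{\pm1}$. This proves (2).

For the second kind, $H_1(T\setminus\Delta)$ is the cokernel of the map $H_2(T)\to H^2(\Delta)$. It vanishes because each component of $\Delta$ meets a section. Suppose that two sections meet one component at points $q$ and $q'$. Joining them by a tube gives a cycle $B$ with
\[
\int_B\omega=\pm2\pi i\,\tau\log\big(w(q)/w(q')\big).
\]
We use the sections coming from base points. For $i=1$, take the component $x=1$, with nodes $y=1,b$ and sections at $y=0,\infty$. For $i=2$, take $xy=b$, with nodes $x\sim1$, $x\sim b$ and sections at $x=0,\infty$. In both cases $w(q)/w(q')\sim b^{\pm1}$. For $i=3$, take $x+y=1$, with nodes $x\sim b_1$, $1-x\sim b_2$ and sections at $x=0,1,\infty$. The ratios are asymptotic to $b_1^{\pm1}$ and $b_2^{\pm1}$.
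\end{proof}

\subsection{Proof of Theorem \ref{thmA} and of the first part of Theorem \ref{thmB}}
By Proposition \ref{propI}, its analogue for $Y_i$, and Lemma \ref{lemC}, the form $\Omega/I_0$ has the periods required in \eqref{mirror}. It remains to show that $E\mapsto C_{\kappa(E)}$ is an isometry, up to sign, onto the lattice $\Lambda=H_3(W,\ZZ)/\mathrm{torsion}$.

Write $W$ as $hh'=\la$, and let $\la\to0$ with the other parameters fixed. Then $I_V=\la^{-H}I^0+o(1)$, where $I^0$ is $a^{-p}a'^{-p'}$ or $b^{-p}(1+O(b))$. Suppose that a cycle $C_\alpha$ has period $c_1\log\la+c_0+o(1)$, and that $c_1$ stays bounded as the other parameters tend to zero along rays. Since $c_1=-\int_V\alpha HI^0$, we get $\alpha H\in H^6$. As multiplication by $H$ is injective on $H^0\oplus H^2$, it follows that $\alpha\in H^4\oplus H^6$. The growth of the period then determines the component of $\alpha$ in $H^4$. We apply this to three kinds of cycles, all of which avoid the singular points of $\overline W$.

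\vspace{2mm}
(a) Let $\mathbb T$ be the $3$-torus swept out by $\delta(h)\times\delta'(\la/h)$ as $h$ runs over the circle $|h|=|\la|^{1/2}$. Its period tends to $\pm(2\pi i)^3\tau\tau'$, so $\mathbb T=\pm C_{\kappa(\cO_{\pt})}$. It meets $\Sigma$ transversally at the single point where $h>0$ and $w=w'=1$. Since $\chi(\cO,\cO_{\pt})=1$, the constant in Lemma \ref{lemC} is $\pm1$.

\vspace{2mm}
(b) Let $B\subset T\setminus\Delta$ be a $2$-chain. For small $\la$, the circles $\delta'(\la/h(q))$ with $q\in B$ sweep out a $3$-chain $B\times\delta'$. Its period tends to $\pm2\pi i\,\tau'\int_B\omega$. The same construction applies with the two surfaces exchanged. For the cycles $B$ of Lemma \ref{lemchains}(2), we obtain classes $\alpha\equiv(2\pi i)^2\beta\bmod H^6$, where the $\beta$ generate the subgroup $\{H\cdot\beta=0\}$ of $H_2(V,\ZZ)$.

\vspace{2mm}
(c) Let $m=2$ if one of the factors has type $8$, and $m=1$ otherwise. Thus $H\cdot H_2(V,\ZZ)=m\ZZ$. Fix a small $\eta>0$. By Lemma \ref{lemchains}(1), there are chains $B\subset T\setminus\Delta$ and $B'\subset T'\setminus\Delta'$ with boundaries $m\delta(\eta)$ and $m\delta'(\eta)$. Join $B\times\delta'$ and $\delta\times B'$, suitably oriented, by $m$ copies of the tube swept out by $\delta(h)\times\delta'(\la/h)$ for $\la/\eta\le h\le\eta$. The resulting cycle has period $\pm m(2\pi i)^2\tau\tau'\log\la+O(1)$. Its class lies in $H^4\oplus H^6$ and satisfies $\int_V\alpha H=\pm m(2\pi i)^2$.

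\vspace{2mm}
Identify $K(V)$ with its image in $H_3(W,\CC)$, and let $K_{\le1}\subset K(V)$ consist of the classes of rank zero with $c_1=0$. The group $K(V)$ is generated by line bundles and $K_{\le1}$. The group $K_{\le1}$ is an extension of $H_2(V,\ZZ)$ by $\ZZ[\cO_{\pt}]$, through the map $\ch_2$.

Each cycle in (b) and (c) pairs integrally with line bundles, because these lie in $\Lambda$. It pairs trivially with $K_{\le1}$, for degree reasons. Since $K(V)$ is unimodular, the cycle belongs to $K(V)$, hence to $K_{\le1}$. By (a), (b) and (c), these cycles and $\mathbb T$ generate $K_{\le1}$. So $K(V)\subset\Lambda$. As $K(V)$ is unimodular and the form on $\Lambda$ is integral, $K(V)=\Lambda$. \qed

\begin{Rem}
For $M=M'=\Gr$, applying the automorphism of Section \ref{limits} to both factors replaces $aa'$ by $1/(aa')$. So this family is an integral mirror at both ends, in agreement with the derived equivalence of \cite{KP} between two linear sections of $\Join(\Gr,\Gr)$.
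\end{Rem}

\section{Parallel transport and derived equivalences}\label{sec6}
Write $X=X_i$ and $Y=Y_i$. Fix a small positive $b$, with $b_1=b_2$ if $i=3$. The potential $\sum G_j$ has $3$, $3$ or $4$ nondegenerate critical points, according to $i$. Near them lie critical points of $G_b$ whose critical values are close to $1$. By counting Euler numbers, these account for all singular fibers of $G_b$ over $\CC^*$.

Hence $W$ is smooth unless $1/a_1$ is close to one of the two finite nonzero critical values of $g_5$. Take any path along which $a_1$ goes from $0$ to $\infty$ avoiding these two regions, and ending with $\la>0$. Parallel transport gives an isomorphism
\[
\Psi:K(X)\to K(Y).
\]
It preserves the Euler forms, because the Hodge--Riemann relations force the sign in \eqref{mirror} to be the same at both ends. The loops around $b_j=0$ can be carried along the path. At both ends they act by tensoring with the same line bundles from $S$. Thus $\Psi$ is $K(S)$-linear.

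\subsection{Isometries which are linear over the base}
For $V=X$ or $Y$, let $K(V)\supset K_1\supset K_2$ be the saturated filtration by the powers of the augmentation ideal of $K(S)$. The lattice $K_2$ consists of the classes of rank zero with $c_1=0$ whose curve class is contracted in $S$. It is dual to $K(V)/K_1$. We identify it with $\ZZ^2$ by $v\mapsto(H\cdot\ch_2(v),\chi(v))$. The structure sheaf of a fiber is $(5,0)$, and that of a point is $(0,1)$.

These two classes span the product of $K_1$ with the augmentation ideal. So a $K(S)$-linear isometry $\Theta$ between such lattices acts on $K_2$ by a matrix in $SL(2,\ZZ)$ preserving $5\ZZ\oplus\ZZ$. The invariant
\[
c(\Theta)=\chi(\Theta[\cO_{\pt}])\in(\ZZ/5)^\times/\pm1
\]
takes two possible values and is multiplicative.

\begin{Lem}\label{lemauto}
Every $K(S)$-linear isometry $\gamma$ of $K(Y)$ with $c(\gamma)=\pm1$ is induced by an autoequivalence of $D^b(Y)$. Its action on $K_2$ is induced by an $S$-linear autoequivalence.
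\end{Lem}
\begin{proof}
Let $\pi:Y\to S$ be the projection, and let $E$ be $\cO$ or the dual tautological bundle of $\Gr$. The Koszul resolution and Bott's theorem show that the cone of $\cO_S\to R\pi_*\mathcal{E}nd(E)$ is $K_S[-1]$. As $K_Y$ is trivial, the functor $E\otimes\pi^*(-)$ is spherical \cite{Add}. The two resulting twists and the functor $\otimes\,\cO(H)$ act on $K_2$ by sending $(e,\chi)$ to
\[
(e-5\chi,\ \chi),\qquad(11e-20\chi,\ 5e-9\chi),\qquad(e,\ \chi+e).
\]
These are standard parabolic generators of the group of matrices fixing $e$ modulo $5$, which is conjugate to $\Gamma_1(5)$. Together with the shift, they prove the second assertion. We may now assume that $\gamma$ is trivial on $K_2$, and hence on $K(Y)/K_1$.

Rationally, $K(Y)$ is a free $K(S)$-module of rank two. The map $K(Y)/K_1\to K_1/K_2$ induced by $\gamma-1$ is therefore an element $u$ of $\Pic(S)\otimes\operatorname{End}(\QQ^2)$. For $D\in\Pic S$, put $N=1-\cO(-D)$. The identity $\chi(\gamma v,N\gamma w)=\chi(v,Nw)$ says that $D\cdot u$ is self-adjoint for the symplectic form on $\QQ^2$. Hence $D\cdot u$ is a scalar, and $u=D_0\otimes\mathrm{id}$ with $D_0=c_1(\gamma[\cO])\in\Pic S$.

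After tensoring by $\cO(-D_0)$, we may assume that $\gamma-1$ has image in $K_2$. By linearity it vanishes on $K_1$. It is thus given by an element of $K_2\otimes K_2$, which is symmetric because $\gamma$ is an isometry. Such isometries form a group $\ZZ^3$. The twist \cite{ST} in a spherical object of class $v\in K_2$ corresponds to $-v\otimes v$.

Lines in the fibers of $\pi$ are the zeros of a general section of a globally generated bundle of rank $10$ on $\mathrm{Fl}(1,3;5)\times S$. Let $c_1,c_2$ be the Chern classes of the rank two bundle of linear forms on a line. The number of zeros is
\[
c_2^{5-r}\prod_j(c_2+c_1L_j+L_j^2)\ \geq\ c_2^4\sum_jL_j^2=10\sum_jL_j^2>0 .
\]
The zeros are reduced, so some fiber contains a line with normal bundle $\cO(-1)^{\oplus2}$. Line bundles on it are spherical objects of classes $(1,0)$, $(1,1)$ and $(1,-1)$. Applying the first twist above to the second of these gives a spherical object of class $(-4,1)$. The tensor squares of these four vectors generate all integral symmetric tensors. This proves the lemma.
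\end{proof}

\subsection{Proof of the second part of Theorem \ref{thmB}}
Let $\Phi$ be the equivalence of Lemma \ref{lemY}. It suffices to show that $c(\Phi)=c(\Psi)=\pm2$. Indeed, Lemma \ref{lemauto} then applies to $\Psi\Phi^{-1}$.

Suppose that $c(\Phi)=\pm1$. After composing with the $S$-linear autoequivalences above, we may assume that $\Phi$ preserves the class of a point. The induced equivalence between the generic fibers, which are curves of genus one, then sends points to shifts of points. So the generic fibers are isomorphic. This is impossible, since $X$ and $Y$ are not birational.

To compute $c(\Psi)$, consider the torus $|x|=|y|=b^{1/3}$, or $|x|=|y|=b_1^{1/2}$ if $i=3$. On it $G_b$ is close to $1$. Over each of its points, $W$ contains a fiber of the modular surface, with $g_5$ close to $1/a_1$. Let $\delta_0$ be the cycle in this fiber which vanishes as $a_1\to0$. The cycles $\delta_0$ sweep out a $3$-torus whose period tends to $\pm(2\pi i)^3$ as $a_1\to 0$. As in (a) of Section \ref{sec5}, it represents $\pm[\cO_{\pt}]\in K(X)$.

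Transport this $3$-torus to the other end of the path, where $[\cO_Y]$ is represented by $\Sigma$. The torus in the $(x,y)$-plane meets $P$ transversally at one point. Over that point, $\Sigma$ is the positive real oval $o$ of the fiber. Hence $c(\Psi)=\pm\,\delta_0\cdot o$.

The oval $o$ is the vanishing cycle of an $\I_1$-fiber, and it meets the vanishing cycle $\delta_\infty$ of the nearby $\I_5$-fiber once. The monodromy group is $\Gamma_1(5)$, so $o$ spans the fixed line modulo $5$. The primitive vectors $\delta$ with $\delta\cdot o\equiv\pm1\bmod5$ form a single orbit of $\pm\Gamma_1(5)$. But $\delta_0$ and $\delta_\infty$ belong to different cusps. Therefore $c(\Psi)\neq\pm1$, and so $c(\Psi)=\pm2$. \qed

\begin{thebibliography}{99}
\small
\bibitem{Add} N.~Addington, \emph{New derived symmetries of some hyperk\"ahler varieties}, Algebr. Geom. 3 (2016).
\bibitem{BCFKvS} V.~Batyrev, I.~Ciocan-Fontanine, B.~Kim, D.~van Straten, \emph{Conifold transitions and mirror symmetry for Calabi--Yau complete intersections in Grassmannians}, Nuclear Phys. B 514 (1998).
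\bibitem{Beau} A.~Beauville, \emph{Les familles stables de courbes elliptiques sur $\PP^1$ admettant quatre fibres singuli\`eres}, C. R. Acad. Sci. Paris 294 (1982).
\bibitem{Beu} F.~Beukers, \emph{A note on the irrationality of $\zeta(2)$ and $\zeta(3)$}, Bull. London Math. Soc. 11 (1979); \emph{Irrationality of $\pi^2$, periods of an elliptic curve and $\Gamma_1(5)$}, Progr. Math. 31 (1983).
\bibitem{BV} S.~Bloch, M.~Vlasenko, \emph{Gamma functions, monodromy and Frobenius constants}, Commun. Number Theory Phys. 15 (2021).
\bibitem{BC} L.~Borisov, A.~C\u{a}ld\u{a}raru, \emph{The Pfaffian--Grassmannian derived equivalence}, J. Algebraic Geom. 18 (2009).
\bibitem{Bro} J.~Brown, \emph{Gromov--Witten invariants of toric fibrations}, Int. Math. Res. Not. (2014).
\bibitem{CG} T.~Coates, A.~Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre}, Ann. of Math. 165 (2007).
\bibitem{Fuj} T.~Fujita, \emph{Classification theories of polarized varieties}, Cambridge Univ. Press, 1990.
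\bibitem{Gal} S.~Galkin, talk on joins and Hadamard products, as reported in \cite{Ino}.
\bibitem{Giv} A.~Givental, \emph{A mirror theorem for toric complete intersections}, Progr. Math. 160 (1998).
\bibitem{GZ} V.~Golyshev, D.~Zagier, \emph{Proof of the gamma conjecture for Fano 3-folds of Picard rank 1}, Izv. Math. 80 (2016).
\bibitem{GM} M.~Goresky, R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.
\bibitem{GHK} M.~Gross, P.~Hacking, S.~Keel, \emph{Moduli of surfaces with an anti-canonical cycle}, Compos. Math. 151 (2015).
\bibitem{Hor} R.~P.~Horja, \emph{Hypergeometric functions and mirror symmetry in toric varieties}, arXiv:math/9912109.
\bibitem{Hos} S.~Hosono, \emph{Central charges, symplectic forms, and hypergeometric series in local mirror symmetry}, in Mirror Symmetry V, 2006.
\bibitem{Ino} D.~Inoue, \emph{Calabi--Yau 3-folds from projective joins of del Pezzo manifolds}, arXiv:1902.10040.
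\bibitem{Iri1} H.~Iritani, \emph{An integral structure in quantum cohomology and mirror symmetry for toric orbifolds}, Adv. Math. 222 (2009).
\bibitem{Iri2} H.~Iritani, \emph{Quantum cohomology and periods}, Ann. Inst. Fourier 61 (2011).
\bibitem{KKP} L.~Katzarkov, M.~Kontsevich, T.~Pantev, \emph{Hodge theoretic aspects of mirror symmetry}, Proc. Sympos. Pure Math. 78 (2008).
\bibitem{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford, B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, 1973.
\bibitem{KKPa} B.~Kim, A.~Kresch, T.~Pantev, \emph{Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee}, J. Pure Appl. Algebra 179 (2003).
\bibitem{KSS} J.~Knapp, E.~Scheidegger, T.~Schimannek, \emph{On genus one fibered Calabi--Yau threefolds with 5-sections}, arXiv:2107.05647.
\bibitem{Kuz} A.~Kuznetsov, \emph{Hyperplane sections and derived categories}, Izv. Math. 70 (2006).
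\bibitem{KP} A.~Kuznetsov, A.~Perry, \emph{Categorical joins}, J. Amer. Math. Soc. 34 (2021).
\bibitem{Mor} H.~Morimura, \emph{Reduced Tate--Shafarevich group}, arXiv:2205.11268.
\bibitem{Per} A.~Perry, \emph{Noncommutative homological projective duality}, Adv. Math. 350 (2019).
\bibitem{Pri} T.~Prince, \emph{Smoothing Calabi--Yau toric hypersurfaces using the Gross--Siebert algorithm}, arXiv:1909.02140.
\bibitem{Rod} E.~R{\o}dland, \emph{The Pfaffian Calabi--Yau, its mirror, and their link to the Grassmannian $G(2,7)$}, Compos. Math. 122 (2000).
\bibitem{SvS} K.~Samol, D.~van Straten, \emph{Frobenius polynomials for Calabi--Yau equations}, Commun. Number Theory Phys. 2 (2008).
\bibitem{Scho} C.~Schoen, \emph{On fiber products of rational elliptic surfaces with section}, Math. Z. 197 (1988).
\bibitem{ST} P.~Seidel, R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001).
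\end{thebibliography}
\end{document}
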